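\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\T{{\mathbb T}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{\bf Zeros of Random Polynomials via an Energy Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pritsker's theorem that the zero counting measures of random polynomials in a general basis converge almost surely to the equilibrium measure of a compact set. The set is arbitrary, of positive capacity, and the coefficients may be dependent and differently distributed. We compare the zeros with an explicit measure on a lemniscate, whose energy distance from the equilibrium measure can be computed in one line. This replaces the Blatt--Saff--Simkani theorem and the potential theory behind it by the Cauchy--Schwarz inequality. The same computation yields the companion results for Kac polynomials, sets without interior and analytic domains, and gives a rate of convergence for smooth test functions.
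\end{abstract}

\section{Introduction}

Let $P$ be a polynomial of degree $n$ with zeros $Z_1,\ldots,Z_n$. Its \emph{zero counting measure} is
\[
\tau(P)=\frac1n\sum_{k=1}^n\delta_{Z_k}.
\]
For the \emph{Kac polynomials} $P_n(z)=\sum_{k=0}^nA_kz^k$ with random coefficients, the measures $\tau_n=\tau(P_n)$ typically approach the uniform distribution $\mu_\T$ on the unit circle. When the coefficients are non-degenerate and i.i.d., this happens almost surely if and only if $\E[\log^+|A_0|]<\infty$, by a theorem of Ibragimov and Zaporozhets \cite{IZ}. If the monomials are replaced by a basis adapted to a compact set $E$, then the natural limit is the equilibrium measure $\mu_E$. Following work of Shiffman and Zelditch \cite{SZ}, Bloom \cite{Bl} and others on orthonormal bases, Pritsker \cite[Theorem 2.5]{Pr} proved almost sure convergence to $\mu_E$ for every compact set of positive capacity, for general bases, and for coefficients that are allowed to be dependent. This is the main theorem that we reprove. It appears below, with unchanged hypotheses, as Theorem \ref{main}.

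The probabilistic part of the proof in \cite{Pr} is brief. The difficulty lies in two quoted results: the theorem of Blatt, Saff and Simkani \cite{BSS} on zeros of asymptotically extremal polynomials, and a criterion from \cite{Bl} that limits the number of zeros in the bounded components of $\C\setminus\operatorname{supp}\mu_E$. Later papers, which treat i.i.d.\ coefficients under optimal moment conditions, have a similar deterministic core. Pritsker and Ramachandran \cite{PR} quote a theorem of Grothmann. Bloom and Dauvergne \cite{BD} use the Green function and compactness of families of subharmonic functions. Dauvergne \cite{Da} proves tightness by moving zeros, and then uses the principle of descent and Frostman's characterization of $\mu_E$. The shortest earlier route known to us applies the Bernstein--Walsh inequality and Harnack's inequality outside $E$, as in \cite[Section 2]{CSZ}. One must then still extract a limit measure and identify it on $E$ and in the holes of $E$.

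We replace all of this by the identity \eqref{energy}. The resulting proof of the main theorem uses no Green function, Frostman theorem, maximum principle, balayage or passage to subsequences, and it never refers to the topology of $E$. All that it needs about $\mu_E$ is that this is a probability measure on $E$ with energy $-\log\capa(E)$. The only theorem of potential theory involved is positivity of energy, and we include its short proof.

The ingredients are old. The equilibrium potential of a lemniscate, and the comparison of $E$ with $\{|P|\le\|P\|_E\}$, are standard in the theory of Chebyshev polynomials \cite[Sections 3--4]{CSZ}. Identity \eqref{energy} is an explicit case of the classical formula for the energy distance between equilibrium measures of nested sets. Estimates of discrepancy by energy appear in the work of Kleiner \cite{Kl}, Favre and Rivera-Letelier \cite{FR} and Pritsker \cite{PrE}. Averaging preimages over a circle of values is H.~Cartan's device from Nevanlinna theory, and comparing the preimages of a typical value with such an average is the theme of Sodin \cite{So} and of Russakovskii and Shiffman \cite{RS}. The use of the Borel--Cantelli lemma and of the independence of $A_0$ follows \cite{Pr}. Our contribution is to combine these ideas into a direct proof, which we have not found in the literature.

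Section 2 states the main theorem together with the other almost sure convergence theorems of \cite{Pr}. Section 3 records a rate of convergence that comes with the method. Section 4 contains the proofs.

\section{Almost Sure Equidistribution of Zeros}

Let $A_0,A_1,\ldots$ be complex random variables. No independence is assumed unless it is stated. We work under the two tail conditions of \cite{Pr}.

\textbf{Assumption 1.} For some $a>1$ and some decreasing $f:[a,\infty)\to[0,1]$,
\begin{align}\label{A1}
\int_a^\infty\frac{f(x)}x\,dx<\infty\quad\mbox{and}\quad \P(|A_k|>x)\le f(x),\qquad x\ge a,\ k\ge0.
\end{align}

\textbf{Assumption 2.} For some $b\in(0,1)$ and some increasing $g:[0,b]\to[0,1]$,
\begin{align}\label{A2}
\int_0^b\frac{g(x)}x\,dx<\infty\quad\mbox{and}\quad \P(|A_k|\le x)\le g(x),\qquad 0\le x\le b,\ k\ge0.
\end{align}

The second condition forces $g(0)=0$, so almost surely no coefficient vanishes. Convergence of measures always means weak convergence. Theorems \ref{kac}--\ref{main} below are Theorems 2.1, 2.2, 2.4 and 2.5 of \cite{Pr}, respectively.

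\begin{theorem}\label{kac}
Let $P_n(z)=\sum_{k=0}^nA_kz^k$. Under \eqref{A1}--\eqref{A2}, we have $\tau_n\to\mu_\T$ almost surely.
\end{theorem}

Now let $E\subset\C$ be compact, with logarithmic capacity $\capa(E)>0$, and write $\|\cdot\|_E$ for the supremum norm on $E$. Put
\[
P_n(z)=\sum_{k=0}^nA_kB_k(z),
\]
where $B_k(z)=b_{k,k}z^k+\ldots$ is a deterministic polynomial of exact degree $k$. The basis is tied to the set by the condition
\begin{align}\label{B}
\limsup_{k\to\infty}\|B_k\|_E^{1/k}\le1\quad\mbox{and}\quad\lim_{k\to\infty}|b_{k,k}|^{1/k}=\frac1{\capa(E)}.
\end{align}
See \cite[Corollary 2.3]{Pr} for orthogonal and Faber bases with this property. In the next two situations, nothing more is required of the coefficients.

\begin{theorem}\label{thin}
Assume \eqref{A1}--\eqref{B}. If $E$ has no interior points and $\C\setminus E$ is connected, then $\tau_n\to\mu_E$ almost surely.
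\end{theorem}

\begin{theorem}\label{analytic}
Let $E$ be the closed region bounded by an analytic Jordan curve. Let $B_k$ be its Faber polynomials, its Szeg\H{o} polynomials (orthonormal for arclength on $\partial E$), or its Bergman polynomials (orthonormal for area on $E$). Under \eqref{A1}--\eqref{A2}, we have $\tau_n\to\mu_E$ almost surely.
\end{theorem}

In general, some further hypothesis is needed. For $E=\T$, $B_0=1$, $B_k=z^k-z^{k-1}$ and $A_k\equiv1$, one gets $P_n=z^n$, as noted in \cite{Da}. The main theorem places this hypothesis on $A_0$ alone. We write $\log^-x=\max(-\log x,0)$.

\begin{theorem}[Main theorem]\label{main}
Let $E$ be an arbitrary compact set of positive capacity, and assume \eqref{A1}--\eqref{B}. Suppose that $A_0$ is independent of $(A_k)_{k\ge1}$, and that
\begin{align}\label{A0}
\sup_{w\in\C}\E\left[(\log^-|A_0-w|)^t\right]<\infty
\end{align}
for some $t>1$. Then $\tau_n\to\mu_E$ almost surely.
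\end{theorem}

The extension to triangular arrays outlined in \cite{Pr} follows as well, and the joint independence within each row assumed there can be dropped.

\begin{theorem}\label{array}
Let $P_n=\sum_{k=0}^nA_{k,n}B_k$. Suppose that, for all large $n$, the variables $A_{0,n},\ldots,A_{n,n}$ obey \eqref{A1}--\eqref{A2} with fixed $f$ and $g$, where $f(x)\log x$ is decreasing and $\int_a^\infty f(x)x^{-1}\log x\,dx<\infty$. Then Theorems \ref{kac} and \ref{thin} remain true. So does Theorem \ref{main}, provided that for all large $n$ the variable $A_{0,n}$ is independent of the rest of its row and satisfies \eqref{A0} uniformly in $n$.
\end{theorem}

\section{Expected Deviation from the Equilibrium Measure}

Since the proof rests on an inequality for a single polynomial, we may also take expectations in it.

\begin{theorem}\label{rate}
Let $E$ be an arbitrary compact set of positive capacity. Suppose that $\|B_k\|_E$ and $(|b_{k,k}|\capa(E)^k)^{-1}$ grow at most polynomially in $k$, that $\sup_k\E[|A_k|^s]<\infty$ for some $s\in(0,1]$, and that $\inf_k\E[\log|A_k|]>-\infty$. If $A_0$ is independent of $(A_k)_{k\ge1}$ and \eqref{A0} holds with $t=1$, then for every real $\phi\in C_c^2(\C)$,
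\[
\E\left[\left|\int\phi\,d(\tau_n-\mu_E)\right|\right]=O\left(\sqrt{\frac{\log n}n}\right)\quad\mbox{as }n\to\infty.
\]
\end{theorem}

The same rate is obtained in \cite[Section 3]{Pr} for the measure of curvilinear sectors along Dini-smooth arcs and curves. Those are different statements, and we do not reprove them. Theorem \ref{rate} asks for smoothness of the test function instead of the set.

\section{Proofs}

\subsection{Proofs for Section 2}

Let $m$ denote area measure. For finite real measures with compact support, we write
\[
U^\sigma(z)=\int\log\frac1{|z-\zeta|}\,d\sigma(\zeta),\qquad I(\sigma,\lambda)=\int U^\sigma\,d\lambda,\qquad I(\sigma)=I(\sigma,\sigma).
\]
By definition, $\mu_E$ is a probability measure on $E$ with $I(\mu_E)=-\log\capa(E)<\infty$. Let $\cM$ be the real linear span of $\mu_E$ and of the compactly supported positive measures with locally bounded potential. It contains $\psi\,dm$ for every bounded real $\psi$ with compact support. The logarithmic kernel is bounded below on compact sets, so the double integral $I(\sigma,\lambda)$ converges absolutely for $\sigma,\lambda\in\cM$. Thus $I$ is a symmetric bilinear form on $\cM$. The first lemma is classical, cf.\ \cite[Lemma I.1.8]{ST}, and so is its proof.

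\begin{lemma}\label{CS}
If $\sigma,\lambda\in\cM$ have total mass zero, then $I(\sigma)\ge0$ and $I(\sigma,\lambda)^2\le I(\sigma)I(\lambda)$.
\end{lemma}

\begin{proof}
We have
\[
\log\frac1{|z-\zeta|}=\int_0^\infty\frac{e^{-s|z-\zeta|^2}-e^{-s}}{2s}\,ds,\qquad
e^{-s|z-\zeta|^2}=\frac{4s}\pi\int e^{-2s|z-w|^2}e^{-2s|\zeta-w|^2}\,dm(w).
\]
The first integrand has constant sign in $s$, so Fubini's theorem applies. As $\sigma(\C)=0$, it gives
\[
I(\sigma)=\frac2\pi\int_0^\infty\!\!\int\left(\int e^{-2s|z-w|^2}\,d\sigma(z)\right)^2dm(w)\,ds\ge0.
\]
The second assertion is the Cauchy--Schwarz inequality for a nonnegative form.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{key}
Let $P(z)=cz^n+\ldots$ have degree $n\ge1$, let $M\ge\|P\|_E$, and put
\[
\eta=\frac1n\log\frac M{|c|\capa(E)^n}.
\]
Then $\eta\ge0$, and for every real $\phi\in C_c^2(\C)$,
\begin{align}\label{ineq}
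\left|\int\phi\,d(\tau(P)-\mu_E)\right|\le\left(\frac\eta{2\pi}\int|\nabla\phi|^2\,dm\right)^{1/2}+\frac1{2\pi n}\int|\Delta\phi|\,\log^+\frac M{|P|}\,dm.
\end{align}
\end{lemma}

\begin{proof}
Define a probability measure on the lemniscate $\{|P|=M\}$ by
\[
\nu=\frac1{2\pi}\int_0^{2\pi}\tau(P-Me^{i\theta})\,d\theta.
\]
The potential of $\tau(P-w)$ is $\frac1n\log(|c|/|P-w|)$, and the mean of $\log|\xi-Me^{i\theta}|$ over $\theta$ is $\log\max(|\xi|,M)$. Therefore
\begin{align}\label{pot}
U^\nu=\frac1n\log\frac{|c|}{\max(|P|,M)},\qquad U^{\tau(P)}-U^\nu=\frac1n\log^+\frac M{|P|}.
\end{align}
In particular, $\nu\in\cM$, and $U^\nu$ equals the constant $\ell=\frac1n\log(|c|/M)$ both on the support of $\nu$ and on $E$. Hence $I(\nu)=I(\nu,\mu_E)=\ell$, and
\begin{align}\label{energy}
I(\nu-\mu_E)=\ell-2\ell-\log\capa(E)=\eta.
\end{align}
Let $d\lambda=-\frac1{2\pi}\Delta\phi\,dm$. By Green's formula, $\lambda(\C)=0$, $U^\lambda=\phi$ and $I(\lambda)=\frac1{2\pi}\int|\nabla\phi|^2\,dm$. By Fubini's theorem,
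\[
\int\phi\,d(\tau(P)-\mu_E)=I(\nu-\mu_E,\lambda)+\int\left(U^{\tau(P)}-U^\nu\right)d\lambda.
\]
Apply Lemma \ref{CS} and \eqref{energy} to the first term, and \eqref{pot} to the second.
\end{proof}

We use this lemma for $P=P_n$, with $c=A_nb_{n,n}$ and $M=M_n:=\max(1,\|P_n\|_E)$. The corresponding $\eta$ and $\nu$ are denoted by $\eta_n$ and $\nu_n$.

\begin{lemma}\label{red}
Under \eqref{A1}--\eqref{B}, we have almost surely that
\begin{align}\label{growth}
|A_n|^{1/n}\to1,\qquad\log M_n=o(n),\qquad\eta_n\to0.
\end{align}
Moreover, $\tau_n\to\mu_E$ at every outcome that satisfies \eqref{growth} and
\begin{align}\label{small}
X_n(R):=\int_{|z|\le R}\log^-|P_n|\,dm=o(n)\quad\mbox{for each }R\in\N.
\end{align}
\end{lemma}

\begin{proof}
For $\eps>0$ and large $k$, the probability that $\bigl|\log|A_k|\bigr|>\eps k$ is at most $f(e^{\eps k})+g(e^{-\eps k})$. This is summable by the integral test, so $|A_k|^{1/k}\to1$ almost surely by the Borel--Cantelli lemma. On that event, \eqref{B} gives $\|A_kB_k\|_E=O(e^{\eps k})$ for every $\eps>0$, and $|A_nb_{n,n}|^{1/n}\to1/\capa(E)$. This proves \eqref{growth}.

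Since $\log^+(M_n/|P_n|)\le\log M_n+\log^-|P_n|$, conditions \eqref{growth} and \eqref{small} make the right side of \eqref{ineq} tend to zero for every $\phi$. As $\tau_n$ and $\mu_E$ are probability measures, weak convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For fixed $n$ and $z$, we have $P_n(z)=b_{0,0}(A_0-W)$ with $W$ independent of $A_0$. Conditioning on $W$ and using \eqref{A0}, we get $\E[(\log^-|P_n(z)|)^t]\le C$, where $C$ does not depend on $n$ or $z$. H\"older's inequality and Tonelli's theorem give $\E[X_n(R)^t]\le C(\pi R^2)^t$. Since $t>1$,
\[
\E\left[\sum_{n=1}^\infty\left(\frac{X_n(R)}n\right)^t\right]<\infty,\qquad R\in\N.
\]
Thus \eqref{small} holds almost surely, and Lemma \ref{red} applies.
\end{proof}

The main theorem is now proved. The remaining theorems differ only in the way \eqref{small} is checked.

\begin{proof}[Proof of Theorem \ref{kac}]
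Take $E=\T$. On the circle $|z|=r$, the maximum principle gives $\log^+|P_n|\le\log M_n+n\log^+r$. By Jensen's formula, the mean of $\log|P_n|$ on this circle is at least $\log|A_0|$, and also at least $\log|A_n|+n\log r$. Subtracting, we see that the mean of $\log^-|P_n|$ is at most $\log M_n-\log\min(|A_0|,|A_n|)$. This bound does not depend on $r$, and is almost surely $o(n)$. Hence \eqref{small} holds.
\end{proof}

For Theorems \ref{thin} and \ref{analytic} we need one more deterministic lemma. Disks are closed and have positive radius, and $\Omega$ is the unbounded component of $\C\setminus E$.

\begin{lemma}\label{disks}
Let $P_n$ be polynomials of degree $n$, and consider the condition
\begin{align}\label{disk}
\liminf_{n\to\infty}\|P_n\|_D^{1/n}\ge1.
\end{align}
\textup{(i)} If $\eta_n\to0$, then \eqref{disk} holds for every disk $D\subset\Omega$.\\
\textup{(ii)} If \eqref{disk} holds for every disk $D\subset\C$, then \eqref{small} holds.
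\end{lemma}

\begin{proof}
(i) The function $U^{\mu_E}$ is harmonic in $\Omega$ and tends to $-\infty$ at infinity, so it is not constant on $D$. Let $\psi$ be $U^{\mu_E}$ minus its mean over $D$, and let $d\lambda=\psi\,dm|_D$. Then $\lambda(\C)=0$ and $I(\mu_E,\lambda)=\int_D\psi^2\,dm>0$. If $\|P_n\|_D\le1$, then $U^{\nu_n}$ is constant on $D$ by \eqref{pot}, so that
\[
I(\mu_E,\lambda)^2=I(\nu_n-\mu_E,\lambda)^2\le\eta_nI(\lambda).
\]
This is impossible for large $n$.

(ii) Fix $R$ and $r>0$. Let $c_n$ be the leading coefficient of $P_n$, and put
\[
u_n=\frac1n\log|P_n|,\qquad v_n(z)=\frac1n\log|c_n|+\int\log\max(|z-\zeta|,r)\,d\tau_n(\zeta).
\]
Then $v_n\ge u_n$, the function $v_n$ is Lipschitz with constant $1/r$, and $\int(v_n-u_n)\,dm=\pi r^2/2$. Cover $\{|z|\le R\}$ by finitely many disks of diameter $r^2$. For large $n$, each of them contains a point where $u_n\ge-r$. Hence $v_n\ge-2r$ on $\{|z|\le R\}$, and $\max(-u_n,0)\le2r+(v_n-u_n)$ there. It follows that $\limsup_nX_n(R)/n\le2\pi R^2r+\pi r^2/2$. Now let $r\to0$.
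\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
Every disk contains a disk lying in $\C\setminus E=\Omega$. Apply Lemmas \ref{red} and \ref{disks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
As in \cite{Pr}, we show that $P_n$ has a nonzero analytic limit in the interior $E^\circ$. We may assume $b_{k,k}>0$, since unimodular factors can be absorbed into $A_k$. Let $\Phi(z)=z/\capa(E)+O(1)$ map $\Omega$ conformally onto $\{|w|>1\}$. It extends conformally across $\partial E$. The classical asymptotic formulas of Faber, Szeg\H{o} and Carleman (see \cite[Chapter XVI]{Sz} and \cite[Chapter I]{Ga}) provide $q,\rho\in(0,1)$ such that
\begin{align}\label{asymp}
B_k=\gamma_k\,h\,\Phi^k+O(\rho^k)\quad\mbox{uniformly on }V=\{q<|\Phi|<1/q\}.
\end{align}
Here $(\gamma_k,h)$ equals $(1,1)$, $((2\pi)^{-1/2},\sqrt{\Phi'})$ and $(\sqrt{(k+1)/\pi},\Phi')$ in the Faber, Szeg\H{o} and Bergman cases, respectively. The maximum principle, applied to $B_k$ in $E$ and to $B_k/(h\Phi^k)-\gamma_k$ in $\Omega\cup\{\infty\}$, yields \eqref{B}.

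Fix an outcome satisfying \eqref{growth}. The series $F(w)=\sum_kA_k\gamma_kw^k$ has radius of convergence exactly $1$. By \eqref{asymp}, the polynomials $P_n$ converge uniformly on each curve $|\Phi|=r$ with $q<r<1$, and hence locally uniformly in $E^\circ$. Their limit $S$ satisfies $S=h\cdot(F\circ\Phi)+H$ in $V\cap E^\circ$, where $H$ is analytic in all of $V$. If $S\equiv0$, this formula continues $F$ analytically to $\{|w|<1/q\}$, which is impossible. Thus $\|P_n\|_D\to\|S\|_D>0$ for every disk $D\subset E^\circ$. Every disk contains a disk lying in $E^\circ$ or in $\Omega$, so Lemmas \ref{red} and \ref{disks} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{array}]
For large $n$, the union bound gives $\P(\max_k|A_{k,n}|>e^{\eps n})\le(n+1)f(e^{\eps n})$ and $\P(\min(|A_{0,n}|,|A_{n,n}|)\le e^{-\eps n})\le2g(e^{-\eps n})$. Both bounds are summable by the integral test. So the $n$-th roots of $|A_{0,n}|$, $|A_{n,n}|$ and $\max_k|A_{k,n}|$ tend to $1$ almost surely. Together with \eqref{B}, this gives \eqref{growth} with $A_{n,n}$ in place of $A_n$. The proofs of Theorems \ref{kac}, \ref{thin} and \ref{main} now apply, after finitely many $n$ are discarded.
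\end{proof}

\subsection{Proof for Section 3}

\begin{proof}[Proof of Theorem \ref{rate}]
Since $M_n^s\le1+\sum_{k=0}^n|A_k|^s\|B_k\|_E^s$, Jensen's inequality gives, as in \cite{Pr},
\[
\E[\log M_n]\le\frac1s\log\E[M_n^s]=O(\log n).
\]
The assumptions on $b_{n,n}$ and $\E[\log|A_n|]$ then yield $\E[\sqrt{\eta_n}]\le\sqrt{\E[\eta_n]}=O(\sqrt{(\log n)/n})$. As in the proof of Theorem \ref{main}, $\E[\log^-|P_n(z)|]$ is bounded uniformly in $n$ and $z$. So the last term of \eqref{ineq} has expectation $O((\log n)/n)$, and the result follows by taking expectations in \eqref{ineq}.
\end{proof}

\end{document}
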